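# A short proof of the convex programming theorem for constrained total-reward Markov decision processes, without the Slater condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dufour and Genadot proved that a constrained Markov decision process with Borel spaces and signed total rewards has the same value as a certain convex program, and that an optimal solution of the program induces an optimal stationary policy. Their proof rests on Schäl's theorem on stationary policies and on Lagrangian duality. We give a direct proof from two short lemmas, using neither tool. It shows that every policy with finite criteria is dominated, in all criteria at once, by a stationary policy. The Slater condition and one of the two finiteness assumptions turn out to be unnecessary.

## 1. Setting and results

### The control problem

Let $X$ and $A$ be Borel spaces. Let $K\subset X\times A$ be a Borel set, with sections $A(x)$, that contains the graph of a Borel map $\vartheta:X\to A$. We are given a stochastic kernel $Q$ on $X$ given $K$, an initial law $\nu$, real numbers $\theta_1,\dots,\theta_q$, and a family
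$$H=\{r,c_1,\dots,c_q\}$$
of real Borel functions on $K$. A policy $\pi$, possibly randomized and history dependent, has the occupation measure
$$\mu^\pi=\sum_{t\ge1}\mathbb P^\pi_\nu\big((X_t,A_t)\in\cdot\,\big).$$
A *stationary policy* is a stochastic kernel $\varphi$ on $A$ given $X$ with $\varphi(A(x)|x)=1$ for all $x$.

Measures may be infinite. We put $\mu(h)=\mu(h^+)-\mu(h^-)$, with the conventions $\infty-\infty=-\infty$, $0\cdot\infty=0$ and $\sup\emptyset=-\infty$. A policy is *admissible* if $\mu^\pi(c_i)\ge\theta_i$ for all $i$. Let $V$ be the supremum of $\mu^\pi(r)$ over admissible policies, and $V_s$ the supremum over admissible stationary policies.

We use one of two standard conditions.

**(W)** Each $A(x)$ is compact and $x\mapsto A(x)$ is upper semicontinuous. The function $Qv$ is continuous on $K$ for every bounded continuous $v$. Each $h\in H$ is upper semicontinuous on $K$.

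**(S)** For each $x$, the set $A(x)$ is compact, $Q(B|x,\cdot)$ is continuous on $A(x)$ for every Borel $B$, and $h(x,\cdot)$ is upper semicontinuous on $A(x)$ for every $h\in H$.

### The convex program

The program is defined under the following assumption.

**(A)** There is a stochastic kernel $P$ on $X$ with $Q(\cdot|x,a)\ll P(\cdot|x)$ for all $(x,a)\in K$.

Under (S), Dufour and Genadot [1] take
$$P(\cdot|x)=\sum_{k\ge1}2^{-k}Q(\cdot|x,\xi_k(x)),\tag{1}$$
where the $\xi_k$ are Borel selectors with $\{\xi_k(x)\}_k$ dense in $A(x)$. This kernel satisfies (A): if $P(B|x)=0$, the continuous function $Q(B|x,\cdot)$ vanishes on a dense set, hence everywhere.

Put $p=\sum_{k\ge0}2^{-k-1}\nu P^k$. For a pair $\Phi=(\varphi^\infty,\varphi^*)$ of finite kernels on $A$ given $X$, both carried by $A(x)$, define
$$\eta^\Phi(dx,da)=\infty\cdot\varphi^\infty(da|x)\,p(dx)+\varphi^*(da|x)\,p(dx).$$
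Let $\mathcal K_p$ be the set of pairs for which $\eta=\eta^\Phi$ satisfies the *balance equation*
$$\eta_X=\nu+\eta Q,\tag{2}$$
where $\eta_X$ is the marginal on $X$. The program maximizes $\eta^\Phi(r)$ over $\Phi\in\mathcal K_p$ subject to $\eta^\Phi(c_i)\ge\theta_i$ for all $i$. Call its value $V_{\rm cp}$.

The *induced policy* $\varphi_\Phi(\cdot|x)$ is the normalization of $\varphi^\infty(\cdot|x)$ if that measure is nonzero, and otherwise the normalization of $\varphi^*(\cdot|x)$. If both vanish, it is $\delta_{\vartheta(x)}$.

The definition of $\mathcal K_p$ in [1] also displays a clause saying that the two kernels do not both vanish. The proofs and the example in [1] do not enforce it, so we omit it. Section 5 settles the version with the clause as well.

### What was known

Dufour and Genadot make three further assumptions.

- **(B1)** $\sup_{\Phi\in\mathcal K_p}\eta^\Phi(h^+)<\infty$ for all $h\in H$.
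- **(B2)** $\mu^\pi(h^-)<\infty$ for all policies $\pi$ and all $h\in H$.
- **(Slater)** Some policy satisfies $\mu^\pi(c_i)>\theta_i$ for all $i$.

Their main result [1, Theorems 5.1 and 5.3] assumes these three, together with either (W) and (A), or (S) and the kernel (1). It states that $V=V_{\rm cp}$, and that an optimal solution of the program induces an optimal policy.

Their proof first compares $\eta^\Phi$ with $\mu^{\varphi_\Phi}$ by a long computation (Theorem 4.3). It then obtains $V=V_s$ from an adaptation of Schäl's theorem [2] on unconstrained problems (Theorem A.1), Lagrangian duality on two convex sets (Proposition A.2), and an induction on the constraints (Proposition 4.5). I know of no other proof.

Earlier, Dufour, Horiguchi and Piunovskiy [3] treated nonnegative costs under weak continuity. Dufour and Piunovskiy [4] treated signed costs under strong continuity, with a single measure dominating all transition laws and a finiteness hypothesis on all solutions of (2). Neither paper needs a Slater condition, but neither covers the theorem of [1]; see [1, Section 6].

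### What is new

We drop (B2) and (Slater), and use only the following consequence of (B1).

**(F)** $\eta^\Phi(h^+)<\infty$ for every $\Phi\in\mathcal K_p$ and $h\in H$.

**Theorem.** *Assume (A), (F), and either (W) or (S).*

*(a) For every $\Phi\in\mathcal K_p$, we have $\mu^{\varphi_\Phi}(h)\ge\eta^\Phi(h)$ for all $h\in H$.*

*(b) Let $\pi$ be a policy with $\mu^\pi(h)>-\infty$ for all $h\in H$. Then there is $\Phi\in\mathcal K_p$ with $\eta^\Phi(h)\ge\mu^\pi(h)$ for all $h\in H$.*

*(c) $V=V_s=V_{\rm cp}$. If $\hat\Phi$ is an optimal solution of the program, then $\varphi_{\hat\Phi}$ is an optimal policy. Conversely, if $V>-\infty$ and an optimal policy exists, then the program has an optimal solution.*

Part (c) contains Theorems 4.6, 5.1 and 5.3 of [1], and part (a) is essentially their Theorem 4.3. The new statements are part (b), the converse in (c), and the removal of the two hypotheses.

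The proof stops the process when it reaches a state of infinite occupation density. Lemma 1 shows that stopping loses no positive reward. Lemma 2 shows that the stopped process can be continued forever without negative reward.

Two ideas are borrowed. Amplifying the excess of a solution of (2) over an occupation measure is the idea behind [1, Theorem 4.3]. A costless closed set, outside which measures of finite cost are σ-finite, is used in [3]. The simplification comes from applying the first idea to the occupation measure of an *arbitrary* policy, and from obtaining the costless set through a bounded discounted problem. No result of [1]–[4] is used.

## 2. Notation and standard facts

For a measure $m$ on $X$ and a stationary policy $\varphi$, write
$$(m\otimes\varphi)(dx,da)=m(dx)\varphi(da|x),\qquad Q_\varphi(\cdot|x)=\int Q(\cdot|x,a)\varphi(da|x).$$
Then $(m\otimes\varphi)Q=mQ_\varphi$ and $\mu^\varphi=\big(\sum_{n\ge0}\nu Q_\varphi^n\big)\otimes\varphi$. We write $1_Em$ for the restriction of $m$ to $E$, and $\infty\cdot m=m+m+\cdots$.

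Besides elementary measure theory and the contraction principle, we use two textbook facts.

**Disintegration.** A measure $\eta$ on $K$ with σ-finite marginal equals $\eta_X\otimes\varphi$ for some stationary policy $\varphi$.

**Minimum selection** ([5, Appendix D]). Suppose each $A(x)$ is compact, and $u:K\to\mathbb R$ is bounded, Borel, and lower semicontinuous in $a$. Then there is a Borel map $f$ with $f(x)\in A(x)$ and $u(x,f(x))=\min_{a\in A(x)}u(x,a)$. If, moreover, $x\mapsto A(x)$ is upper semicontinuous and $u$ is lower semicontinuous on $K$, this minimum is lower semicontinuous in $x$.

We also record three immediate consequences of the definitions.

**Densities.** Let $\mathcal D$ be the set of measures $Dp$ with $D:X\to[0,\infty]$ Borel. By the Radon–Nikodym theorem, these are the measures $m\ll p$ that are *s-finite*, that is, countable sums of finite measures. Inequalities in $\mathcal D$ are equivalent to $p$-a.e. inequalities between densities, and $\mathcal D$ is closed under countable sums and increasing limits.

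We have $\nu\le2p$ and $pP\le2p$. So if $p(B)=0$, then (A) gives $Q(B|x,\cdot)\equiv0$ for $p$-a.e. $x$. Hence
$$\eta_X\ll p\quad\Longrightarrow\quad\eta Q\ll p.\tag{3}$$
In particular, $\mathcal D$ contains $\nu$ and is stable under $m\mapsto mQ_\varphi$.

**Flows.** A *flow* is an s-finite measure $\eta$ on $K$ that satisfies (2) and $\eta_X\ll p$. Every $\eta^\Phi$ with $\Phi\in\mathcal K_p$ is a flow. So is every $\mu^\pi$: the law of $X_{t+1}$ is obtained by applying $Q$ to the law of $(X_t,A_t)$, so summation over $t$ gives (2), and induction using (3) gives $\mu^\pi_X\ll p$.

**Membership in $\mathcal K_p$.** Let $\varphi,\sigma$ be stationary policies, and let $L,D$ be densities with $L$ finite. Then
$$\text{if } Lp\otimes\varphi+Dp\otimes\sigma \text{ satisfies (2), it equals }\eta^\Phi\text{ for some }\Phi\in\mathcal K_p.\tag{4}$$
Indeed, take $\varphi^\infty=1_{\{D=\infty\}}\sigma$ and $\varphi^*=L\varphi+1_{\{D<\infty\}}D\sigma$.

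## 3. Two lemmas

**Lemma 1 (stopping loses no positive reward).** *Assume (A) and (F). Let $\eta$ be a flow with marginal $m=Dp$, and put $E=\{D<\infty\}$. Let $\varphi$ be a stationary policy with $\eta=m\otimes\varphi$ on $E\times A$. Define $\ell$ as the increasing limit of $\ell_0=0$, $\ell_{n+1}=1_E(\nu+\ell_nQ_\varphi)$, so that*
$$\ell=1_E(\nu+\ell Q_\varphi).\tag{5}$$
*Then $\ell$ has a finite density with respect to $p$, and*
$$\ell\otimes\varphi\le\eta,\qquad(\ell\otimes\varphi)(h^+)=\eta(h^+)\quad\text{for all }h\in H.$$

*Proof.* If $\ell_n\le1_Em$, then $\ell_n\otimes\varphi\le\eta$, so $\ell_{n+1}\le1_E(\nu+\eta Q)=1_Em$. Therefore $\ell\le1_Em$ and $\ell\otimes\varphi\le\eta$. Write $\ell=Lp$ with $L\le1_ED<\infty$. Put $w=(D-L)p$, so that $m=\ell+w$.

We first bound $\eta$ above using a single stationary policy. By disintegration, $\eta=\sum_{n\ge1}m_n\otimes\sigma_n$ with finite measures $m_n\le m$. Define $\sigma=\varphi$ on $E$ and $\sigma=\sum_n2^{-n}\sigma_n$ on $E^c$. On $E^c$ the density of $m$ is infinite, so $m_n\le m=2^{-n}m$ there. Hence
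$$\eta\le m\otimes\sigma,\qquad\text{and by (2),}\qquad m\le\nu+mQ_\sigma.\tag{6}$$

Since $\ell$ is carried by $E$, we have $\ell\otimes\sigma=\ell\otimes\varphi$. Thus (5) and (6) give
$$\ell+w\le\nu+\ell Q_\sigma+wQ_\sigma=\ell+wQ_\sigma\quad\text{on }E.$$
Cancelling the finite density $L$ yields $w\le wQ_\sigma$ on $E$.

Now put $s_0=m+\infty\cdot w$. Then
$$s_0\le\nu+s_0Q_\sigma .$$
On $E$, this follows by adding $\infty\cdot w\le\infty\cdot wQ_\sigma$ to (6). On $E^c$, it follows from (6) because $s_0=m$ there and $s_0\ge m$ everywhere.

The iterates $s_{n+1}=\nu+s_nQ_\sigma$ therefore increase to a measure $s\in\mathcal D$ with $s=\nu+sQ_\sigma$. By (4), $s\otimes\sigma=\eta^\Psi$ for some $\Psi\in\mathcal K_p$. For $h\in H$, assumption (F) gives
$$\infty\cdot(w\otimes\sigma)(h^+)\le\eta^\Psi(h^+)<\infty,$$
so $(w\otimes\sigma)(h^+)=0$. Consequently
$$\eta(h^+)\le(m\otimes\sigma)(h^+)=(\ell\otimes\varphi)(h^+)\le\eta(h^+).\qquad\square$$

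**Lemma 2 (a costless continuation).** *Assume (A), and either (W) or (S). There are a Borel set $Z\subset X$ and a deterministic stationary policy $f$ with the following properties.*

*(i) For $x\in Z$, we have $Q(Z|x,f(x))=1$ and $h^-(x,f(x))=0$ for all $h\in H$.*

*(ii) If $\eta$ is a flow with marginal $Dp$ and $\eta(h^-)<\infty$ for all $h\in H$, then $p(\{D=\infty\}\setminus Z)=0$.*

*Proof.* Let $g=\min\{1,\sum_{h\in H}h^-\}$. Let $\mathcal V$ be the set of bounded nonnegative functions on $X$ that are lower semicontinuous in case (W), or Borel in case (S). It is complete in the uniform metric. For $v\in\mathcal V$, put
$$Tv(x)=\min_{a\in A(x)}\Big[g(x,a)+\tfrac12Qv(x,a)\Big].$$
Each $v\in\mathcal V$ is an increasing limit of bounded continuous functions in case (W), and of simple functions in case (S). So the bracket, which is bounded and Borel, is lower semicontinuous on $K$ in case (W), and lower semicontinuous in $a$ in case (S). By minimum selection, $T$ maps $\mathcal V$ into itself.

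The map $T$ is monotone and a $\frac12$-contraction. Hence $v_n=T^n0$ increases to a fixed point $v\in\mathcal V$. Choose a minimizing selector $f$, so that
$$v(x)=g(x,f(x))+\tfrac12Qv(x,f(x)),$$
and put $Z=\{v=0\}$. On $Z$ both terms on the right vanish, which proves (i).

For (ii), integrate $v_{n+1}\le g+\frac12Qv_n$ against $\eta$ and use $\eta Q\le\eta_X$:
$$\eta_X(v_{n+1})\le\eta(g)+\tfrac12\eta_X(v_n).$$
Since $v_0=0$, induction gives $\eta_X(v_n)\le2\eta(g)$. By monotone convergence, $\int vD\,dp\le2\eta(g)<\infty$. Thus $v=0$ holds $p$-a.e. on $\{D=\infty\}$. $\square$

## 4. Proof of the Theorem

**(a)** Put $\eta=\eta^\Phi$ and $\varphi=\varphi_\Phi$. The marginal $m$ of $\eta$ has density $D=\infty\cdot\varphi^\infty(A|\cdot)+\varphi^*(A|\cdot)$, which is finite exactly on $E=\{\varphi^\infty(A|\cdot)=0\}$. By the definition of $\varphi_\Phi$,
$$\eta(dx,da)=(m\otimes\varphi)(dx,da)+1_{E^c}(x)\,\varphi^*(da|x)\,p(dx).$$
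So Lemma 1 applies to $\eta$ and $\varphi$. The same identity and (2) give $\nu+mQ_\varphi\le m$, and iterating yields $\sum_n\nu Q_\varphi^n\le m$. Also $\ell\le\sum_n\nu Q_\varphi^n$ by the construction of $\ell$. Therefore
$$\ell\otimes\varphi\le\mu^\varphi\le\eta.$$
This gives $\mu^\varphi(h^-)\le\eta(h^-)$ and, by Lemma 1, $\mu^\varphi(h^+)=\eta(h^+)$ for all $h\in H$.

**(b)** Put $\eta=\mu^\pi$, $\eta_X=Dp$ and $E=\{D<\infty\}$. By hypothesis, $\eta(h^-)<\infty$ for all $h\in H$. The marginal is σ-finite on $E$, so disintegration gives a stationary policy $\varphi$ with $\eta=\eta_X\otimes\varphi$ on $E\times A$.

Take $\ell$ from Lemma 1, and $Z,f$ from Lemma 2. Continue the stopped mass with $f$ by setting
$$\rho=1_{E^c}(\nu+\ell Q_\varphi),\qquad z=\sum_{n\ge0}\rho Q_f^n,\qquad\tilde\eta=\ell\otimes\varphi+z\otimes f.$$
Then $\rho,z\in\mathcal D$, and (5) gives
$$\tilde\eta_X=\ell+\rho+zQ_f=\nu+\ell Q_\varphi+zQ_f=\nu+\tilde\eta Q.$$
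By (4), $\tilde\eta=\eta^\Phi$ for some $\Phi\in\mathcal K_p$.

By Lemma 2(ii), $\rho$ is carried by $Z$. By Lemma 2(i), so is $z$, and $(z\otimes f)(h^-)=0$. Lemma 1 now gives, for every $h\in H$,
$$\tilde\eta(h^-)=(\ell\otimes\varphi)(h^-)\le\eta(h^-),\qquad\tilde\eta(h^+)\ge(\ell\otimes\varphi)(h^+)=\eta(h^+).$$

**(c)** Part (a) gives $V_{\rm cp}\le V_s\le V$. Part (b) applies to every admissible policy with $\mu^\pi(r)>-\infty$, so $V\le V_{\rm cp}$.

If $\hat\Phi$ is optimal, then by (a) the policy $\varphi_{\hat\Phi}$ is admissible and earns at least $V_{\rm cp}=V$. If $\pi$ is optimal and $V>-\infty$, the pair $\Phi$ given by (b) is an optimal solution of the program. $\square$

## 5. The positivity clause

The proof is complete, and this section concerns only the wording of the definition in [1]. Let $\mathcal K_p^+$ be the set of $\Phi\in\mathcal K_p$ satisfying the clause displayed there:
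$$\varphi^\infty(A|x)+\varphi^*(A|x)>0\quad\text{for all }x.$$

The arguments of [1] work with the larger set $\mathcal K_p$. The pair constructed in their Lemma 4.2 vanishes wherever the occupation density does. In their example with constraint limit $1/2$, the only feasible measure vanishes at the state $2$, although $p(\{2\})>0$.

If the clause is enforced, the statement under (W) can fail for a trivial reason. Take $X=\{0,1\}$, a single action, $Q(\cdot|x,a)=\nu=\delta_0$, $P(\cdot|x)$ uniform, $r=c_1=0$ and $\theta_1=-1$. Then $V=0$. But $p(\{1\})>0$, while (2) forces $\eta_X(\{1\})=0$, so $\mathcal K_p^+$ is empty.

The next proposition determines exactly when the literal statement is true.

**Proposition.** *Assume (A), either (W) or (S), (B2), (Slater), and (B1) with the supremum taken only over $\mathcal K_p^+$. The program restricted to $\mathcal K_p^+$ has value $V$ if and only if*
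$$\text{some }\Phi_0\in\mathcal K_p^+\text{ satisfies }\eta^{\Phi_0}(h)>-\infty\text{ for all }h\in H.\tag{7}$$
*In that case its optimal solutions induce optimal policies. Condition (7) holds whenever $P=Q_\sigma$ for a stationary policy $\sigma$, and in particular for the kernel (1).*

*Proof.* By (Slater) and (B2), $V>-\infty$. So equality of the values implies (7).

Conversely, assume (7). The map $\Phi\mapsto\eta^\Phi$ is affine, and a convex combination in $\mathcal K_p$ that gives positive weight to $\Phi_0$ lies in $\mathcal K_p^+$. Since $\eta^\Phi\le2\eta^{(\Phi+\Phi_0)/2}$, assumption (F) holds on all of $\mathcal K_p$, and the Theorem applies.

Part (b), applied to a Slater policy, gives $\Phi_1\in\mathcal K_p$ that has finite criteria and satisfies the constraints strictly. For small $\delta>0$, the pair $\Phi_2=(1-\delta)\Phi_1+\delta\Phi_0$ lies in $\mathcal K_p^+$, has finite criteria, and satisfies the constraints.

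If $\Phi\in\mathcal K_p$ satisfies the constraints, so does $(1-\varepsilon)\Phi+\varepsilon\Phi_2\in\mathcal K_p^+$, and its reward tends to $\eta^\Phi(r)$ as $\varepsilon\downarrow0$. The restricted program therefore has value $V_{\rm cp}=V$. By part (a), its optimal solutions induce optimal policies.

Finally, if $P=Q_\sigma$, then $\mu^\sigma_X=\sum_k\nu P^k\ge p$ has a density that is at least $1$ everywhere. The construction in (4) gives $\Phi_0\in\mathcal K_p^+$ with $\eta^{\Phi_0}=\mu^\sigma$, and (B2) gives (7). $\square$

Thus Theorem 5.3 of [1] also holds under the literal reading, and Theorem 5.1 does so exactly when (7) holds.
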